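\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Absorption in the dilute Curie--Weiss model]{A short proof of
zero-temperature absorption in the dilute Curie--Weiss model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study zero-temperature Glauber dynamics for the Ising model on $\cG(N,p)$
with $p>0$ fixed. Gheissari, Newman and Stein showed that, for small
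$\epsilon>0$, an initial magnetization of $N^{1/2-\epsilon}$ drives the chain
to the all-plus state with high probability. We give a short proof that never
conditions the disorder on the trajectory. It bounds the drift of the
magnetization at one fixed configuration, and takes a union bound over the at
most $2^t$ configurations that $t$ given updates can produce. The argument
works for any initial magnetization much larger than $N^{1/4}$, and for any
coupling law with positive mean and finite third moment.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{dilute Curie--Weiss model} is the Ising model on the
Erd\H{o}s--R\'enyi graph $\cG(N,p)$. Its couplings $\cJ=(J_{ij})_{i<j}$ are
independent $\mathrm{Ber}(p)$ variables, $J_{ji}=J_{ij}$, and the energy of
$\sigma\in\{\pm1\}^N$ is
\[
H(\sigma)=-\frac1N\sum_{i<j}J_{ij}\sigma_i\sigma_j\,.
\]
At each step, the \emph{zero-temperature dynamics} $(X_t)_{t\ge0}$ proposes to
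flip a uniformly chosen spin. It accepts with probability $1$, $\frac12$ or $0$
according as the flip lowers, preserves or raises $H$. Such a chain can be
trapped in a non-constant local minimum of $H$, and these do occur: for
$p=\frac12$, see Minzer, Sah and Sawhney~\cite{MSS}.

Gheissari, Newman and Stein~\cite[Theorem~1]{GNS} proved that the chain
nevertheless ends in the all-plus state with high probability (w.h.p.), provided
its initial magnetization $M_0=\sum_iX_0(i)$ is at least $N^{1/2-\epsilon}$ and
$\epsilon>0$ is small enough. Theirs is the only earlier proof we know. Here we
give a much shorter one, of the following stronger statement. Throughout, $\PP$
is the joint law of the couplings and the dynamics.

\begin{maintheorem}\label{thm:main}
Fix $p\in(0,1]$. For each $N$ let $X_0\in\{\pm1\}^N$ be deterministic, and
suppose that $M_0/N^{1/4}\to\infty$. Then
\[
\lim_{N\to\infty}\PP\Big(\lim_{t\to\infty}X_t=(1,\dots,1)\Big)=1\,.
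\]
In particular, for every $\epsilon\in(0,\frac14)$ this holds uniformly over all
$X_0$ with $M_0\ge N^{1/2-\epsilon}$.
\end{maintheorem}

The same behavior was predicted in~\cite{GNS} for general non-negative couplings
with light tails, and was observed numerically in~\cite{WGNS,SGNS}. Our proof
gives this too; see Theorem~\ref{thm:general} in \S\ref{sec:general}. We make no
claim that the exponent $\frac14$ is optimal.

As in~\cite{GNS}, the theorem determines the limit of the \emph{dynamical order
parameter}
\[
q_D(N)=\EE\big[\EE[X_\infty(1)\mid X_0,\cJ]^2\big]\,.
\]
Here $X_0$ is uniform and independent of $\cJ$, and $X_\infty(i)$ is
$\lim_tX_t(i)$, or $0$ if there is no limit.

\begin{corollary}[\cite{GNS}]\label{cor:qd}
From a uniformly random $X_0$, w.h.p.\ $X_\infty(i)=\sgn M_0\neq0$ for all $i$.
Consequently $q_D(N)\to1$.
\end{corollary}

Closely related processes appear in the study of opinion dynamics. When all
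sites update at once, one obtains majority dynamics, which on a dense random
graph reaches unanimity in a bounded number of rounds; see
\cite{BCOTT,FKM,TV}, and~\cite{GS} for sparse graphs. For single-site updates on
dense random graphs, Schoenebeck and Yu~\cite{SY} proved fast consensus for a
family of smooth majority-like rules.

\subsection{The local MINCUT problem}
Up to an additive constant, $NH(\sigma)/2$ is the number of edges between the
plus and the minus sites of $\sigma$. The dynamics is therefore a greedy local
search for a small cut. In this language, which is that of~\cite[\S1.1]{GNS},
Theorem~\ref{thm:main} says that the search w.h.p.\ empties the smaller side of
any given partition whose sides differ in size by much more than $N^{1/4}$.

\subsection{Notation}
The magnetization of $\sigma$, the field at site $i$, and the fraction of sites
with non-positive field are
\[
M(\sigma)=\sum_i\sigma_i\,,\qquad
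m_i(\sigma)=\sum_{j\ne i}J_{ij}\sigma_j\,,\qquad
b(\sigma)=\frac1N\,\#\{i:m_i(\sigma)\le0\}\,.
\]
We write $M_t=M(X_t)$, and $\Phi$ is the standard normal distribution function.
Constants depend only on the law of the couplings, and $N$ is always large.

\subsection{Proof approach}
We keep the outline of~\cite{GNS}. The Berry--Esseen theorem suggests a drift of
order $M_t/\sqrt N$ for the magnetization, this drift holds $M_t$ above a rising
line, and in the end all fields are positive. The difficulty is that $X_t$
depends on $\cJ$. In~\cite{GNS} it is met by revealing the couplings gradually
and estimating their conditional law, after which two further stages treat the
sites that have and have not been updated. We replace all of this by counting.

\begin{itemize}
\item In \S\ref{sec:prelim} we show that a \emph{fixed} configuration of
magnetization $k$, not too close to $0$ or $N$, has too little drift with
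probability at most $e^{-c^2k^2}+e^{-N}$. The reason is that each coupling
enters only two fields.
\item In \S\ref{sec:growth} we note that, given the updated sites, $X_t$ is one
of at most $2^{\min\{t,N\}}$ configurations, whatever $\cJ$ is. Above the line
we have $t=o(M_t^2)$, so a union bound shows that all the candidates have enough
drift. This takes the magnetization to $(1-p/2)N$ in a single stage.
\item In \S\ref{sec:long} the minimum degree of the graph finishes the proof.
\end{itemize}

The tools are not new. Lemma~\ref{lem:read2} is a form of the tail bound for
read-$2$ families of Gavinsky, Lovett, Saks and Srinivasan~\cite{GLSS}. It
follows from a case of Finner's inequality~\cite{Fin}, and we include the few
lines that prove both. Paying for adaptivity by a union bound over all possible
transcripts is a familiar device, for example in adaptive data
analysis~\cite{DFHPRR}. Union bounds over configurations with a large lead,
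followed by a minimum degree bound, are standard in majority dynamics (see,
e.g.,~\cite{TV}).

\section{The dilute Curie--Weiss model}\label{sec:dilute}

If $p=1$, all fields are positive as soon as $M(\sigma)\ge2$, and
Theorem~\ref{thm:main} is trivial. So let $p<1$, and put
\[
\kappa=\sqrt{p/(1-p)}\,,\qquad \eta=p/2\,.
\]

\subsection{Update sequence and drift}
Let $Y_1,Y_2,\dots$ be i.i.d.\ uniform sites, independent of $\cJ$. Flipping
$\sigma_i$ changes $H$ by $2\sigma_im_i(\sigma)/N$. Hence $X_t$ is obtained from
$X_{t-1}$ by setting the spin at $Y_t$ to the sign of $m_{Y_t}(X_{t-1})$, with an
independent fair coin deciding if that field is zero. Let $\cF_t$ be generated by
$\cJ$ and $X_0,\dots,X_t$. Then $\EE[M_{t+1}-M_t\mid\cF_t]=D(X_t)$, where, with
$\sgn0=0$,
\begin{equation}\label{eq:drift}
D(\sigma):=\frac1N\sum_i\big(\sgn m_i(\sigma)-\sigma_i\big)
\;\ge\;1-2b(\sigma)-\frac{M(\sigma)}N\,.
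\end{equation}

\subsection{Preliminary estimates}\label{sec:prelim}
We use two classical facts. \emph{Hoeffding's lemma}~\cite{Hoe} states that
$\EE e^{\lambda(\zeta-\EE\zeta)}\le e^{\lambda^2\ell^2/8}$ for all real $\lambda$
if $\zeta$ takes values in an interval of length $\ell$. The \emph{Berry--Esseen
theorem}~\cite{Pet} states that if $S=\sum_j\zeta_j$ has independent summands and
variance $v>0$, then the distribution function of $(S-\EE S)/\sqrt v$ differs from
$\Phi$ by at most an absolute constant times
$v^{-3/2}\sum_j\EE|\zeta_j-\EE\zeta_j|^3$.

In this subsection $\sigma$ is deterministic, and only $\cJ$ is random.

\begin{lemma}\label{lem:read2}
Suppose that $\PP(m_i(\sigma)\le0)\le q\le1$ for all $i$. Then for every $u>0$,
\[
\text{\rm(a)}\quad\PP\big(b(\sigma)\ge q+u\big)\le e^{-u^2N}\,,\qquad
\text{\rm(b)}\quad\PP\big(b(\sigma)\ge u\big)\le\big(2q^{u/2}\big)^N.
\]
\end{lemma}

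\begin{proof}
If each $f_i$ is a bounded non-negative function of $(J_{ij})_{j\ne i}$, then
\begin{equation}\label{eq:finner}
\EE\prod_{i=1}^Nf_i\le\prod_{i=1}^N\big(\EE f_i^2\big)^{1/2}.
\end{equation}
Indeed, let $\EE_{ij}$ integrate over $J_{ij}$ alone. Only $f_i$ and $f_j$ involve
this variable. By Cauchy--Schwarz, replacing them with $(\EE_{ij}f_i^2)^{1/2}$ and
$(\EE_{ij}f_j^2)^{1/2}$ does not decrease the left side, and it leaves the right
side unchanged. Once this has been done for every pair $i<j$, all the functions
are constant and the two sides are equal.

Let $I_i=\mathbf 1\{m_i(\sigma)\le0\}$. For (a), take $f_i=e^{2u(I_i-\EE I_i)}$.
Hoeffding's lemma and~\eqref{eq:finner} give $\EE\prod_if_i\le e^{u^2N}$, while
$b(\sigma)\ge q+u$ forces $\prod_if_i\ge e^{2u^2N}$. Now apply Markov's
inequality. For (b), note that~\eqref{eq:finner} gives
$\EE\prod_{i\in A}I_i\le q^{|A|/2}$, and sum over the at most $2^N$ sets $A$ with
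$|A|\ge uN$.
\end{proof}

\begin{proposition}[Drift at a fixed configuration]\label{prop:drift}
There is a constant $c>0$ such that, for all large $N$ and every $\sigma$ whose
magnetization $k=M(\sigma)$ lies in $[N^{1/4},(1-\eta)N]$,
\[
\PP\Big(D(\sigma)<c\min\{1,k/\sqrt N\}\Big)\le e^{-c^2k^2}+e^{-N}\,.
\]
\end{proposition}

\begin{proof}
Put $s=k/\sqrt N$. The field $m_i(\sigma)$ is a sum of $N-1$ independent terms
$\pm J_{ij}$. The ratio of its mean to its standard deviation is
$\kappa(k-\sigma_i)/\sqrt{N-1}\ge\kappa s-\kappa/\sqrt N$. Since $\Phi$ is
Lipschitz, the Berry--Esseen theorem gives a constant $C$ such that
\[
\PP\big(m_i(\sigma)\le0\big)\le q:=\Phi(-\kappa s)+C/\sqrt N\qquad\text{for all }i\,.
\]
Choose a constant $K>0$ so large that $2\big(2\Phi(-\kappa K)\big)^{\eta/8}\le e^{-1}$,
and let $c=\frac12\min\{\eta,\kappa\Phi'(\kappa K)\}$.

If $s\le K$, then $\Phi(-\kappa s)\le\frac12-2cs$. By Lemma~\ref{lem:read2}(a) with
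$u=cs$, we have $b(\sigma)<\frac12-cs+C/\sqrt N$ except with probability
$e^{-c^2k^2}$. In that case~\eqref{eq:drift} gives
\[
D(\sigma)\ge2cs-(2C+K)/\sqrt N\ge cs\,,
\]
where the last step holds for large $N$ because $s\ge N^{-1/4}$.

If $s>K$, then $q\le2\Phi(-\kappa K)$ for large $N$. By Lemma~\ref{lem:read2}(b)
with $u=\eta/4$, we have $b(\sigma)<\eta/4$ except with probability $e^{-N}$. In
that case~\eqref{eq:drift} gives $D(\sigma)\ge1-\eta/2-(1-\eta)\ge c$.
\end{proof}

\subsection{Growth of the magnetization}\label{sec:growth}
We now pass from fixed configurations to the trajectory.

\begin{proposition}\label{prop:growth}
If $M_0/N^{1/4}\to\infty$, then $\tau=\inf\{t:M_t\ge(1-\eta)N\}$ is finite w.h.p.
\end{proposition}

\begin{proof}
With $c$ from Proposition~\ref{prop:drift}, set
\[
L=\min\{M_0/2,\sqrt N\}\,,\qquad\delta=\frac{cL}{2\sqrt N}\,.
\]
By hypothesis $L/N^{1/4}\to\infty$, and so $\delta L\to\infty$. We will show that
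w.h.p.\ $M_t\ge L+\delta t$ up to time $\tau$.

\smallskip
\emph{Step 1: the union bound.}
Call $\sigma$ \emph{slow} if $L\le M(\sigma)\le(1-\eta)N$ and $D(\sigma)<2\delta$.
For $k\ge L$ we have $2\delta\le c\min\{1,k/\sqrt N\}$. So by
Proposition~\ref{prop:drift}, a fixed $\sigma$ of magnetization $k$ is slow with
probability at most $e^{-c^2k^2}+e^{-N}$. Define the set of candidates
\[
\cC=\Big\{\sigma:\ M(\sigma)\ge L\text{ and $\sigma$ agrees with $X_0$ outside }
\{Y_r:1\le r\le M(\sigma)/\delta\}\Big\}\,.
\]
It has at most $2^{k/\delta}$ elements of magnetization $k$, and at most $2^N$
elements in all. It is a function of $(Y_r)_{r\ge1}$ alone, whereas the set of slow
configurations is a function of $\cJ$ alone. Conditioning on $(Y_r)_{r\ge1}$, which
is independent of $\cJ$, we get
\begin{equation}\label{eq:union}
\PP(\cC\text{ contains a slow configuration})
\le\sum_{k\ge L}2^{k/\delta}e^{-c^2k^2}+2^Ne^{-N}\longrightarrow0\,,
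\end{equation}
because $k/\delta\le k^2/(\delta L)\le c^2k^2/2$ for all $k\ge L$ once $N$ is large.

\smallskip
\emph{Step 2: the fluctuations.}
The process $Z_t=M_t-M_0-\sum_{r=0}^{t-1}D(X_r)$ is an $(\cF_t)$-martingale. Since
$|M_{t+1}-M_t|\le2$, Hoeffding's lemma gives
$\EE[e^{-\delta(Z_{t+1}-Z_t)/2}\mid\cF_t]\le e^{\delta^2/2}$. Thus
$e^{-\delta(Z_t+\delta t)/2}$ is a non-negative supermartingale started at $1$, and
by the maximal inequality
\begin{equation}\label{eq:mart}
\PP\big(Z_t\le-L-\delta t\text{ for some }t\ge0\big)\le e^{-\delta L/2}\longrightarrow0\,.
\end{equation}

\smallskip
\emph{Step 3: induction.}
Suppose that neither of the events in~\eqref{eq:union} and~\eqref{eq:mart} occurs.
We claim that $M_t\ge L+\delta t$ for every integer $0\le t\le\tau$. Fix such a $t$
and assume the claim for all $r<t$. For these $r$ we have $L\le M_r<(1-\eta)N$ and
$r\le M_r/\delta$. As $X_r$ agrees with $X_0$ outside $\{Y_1,\dots,Y_r\}$, it
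belongs to $\cC$. Hence $X_r$ is not slow, that is, $D(X_r)\ge2\delta$. Therefore
\[
M_t=M_0+\sum_{r=0}^{t-1}D(X_r)+Z_t\ge2L+2\delta t-(L+\delta t)=L+\delta t\,,
\]
which proves the claim. Since $M_t\le N$, it follows that $\tau\le N/\delta$.
\end{proof}

\subsection{Long time dynamics}\label{sec:long}
From time $\tau$ on, we need only the following.

\begin{lemma}\label{lem:end}
W.h.p., $m_i(\sigma)>0$ for all $i$ and all $\sigma$ with $M(\sigma)\ge(1-\eta)N$.
\end{lemma}

\begin{proof}
By the Chernoff bound and a union bound, w.h.p.\ every degree exceeds
$pN/2=\eta N$. Any such $\sigma$ has at most $\eta N/2$ minus spins, so
$m_i(\sigma)\ge\deg(i)-\eta N>0$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}}}]
W.h.p., $\tau<\infty$ and the conclusion of Lemma~\ref{lem:end} holds. On this
event, any update made while $M_t\ge(1-\eta)N$ sets a spin to $+1$, and so
preserves that inequality. Hence every update after time $\tau$ sets a spin to
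$+1$. Almost surely each site is updated infinitely often, so $X_t=(1,\dots,1)$
for all large $t$. For the last assertion, apply this to the worst $X_0$ with
$M_0\ge N^{1/2-\epsilon}$ for each $N$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Corollary~\ref{cor:qd}}}]
By the central limit theorem, $|M_0|\ge N^{1/3}$ w.h.p. Theorem~\ref{thm:main} and
the symmetry $\sigma\mapsto-\sigma$ then give the first claim. By Cauchy--Schwarz,
$1\ge q_D(N)\ge\big(\EE[X_\infty(1)\sgn M_0]\big)^2\to1$.
\end{proof}

\section{The same behavior with light tails}\label{sec:general}

Now let the couplings be i.i.d.\ with a law $\mu$ that does not depend on $N$.
Some condition on the tails is needed: if $\mu$ is non-negative with a regularly
varying tail of exponent $\alpha\in(0,1)$, then $q_D(N)$ stays away from~$1$
by~\cite[Theorem~2]{GNS}. A third moment is enough, and the couplings may even
take both signs.

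\begin{maintheorem}\label{thm:general}
Theorem~\ref{thm:main} and Corollary~\ref{cor:qd} hold for every law $\mu$ with
$\EE J_{12}>0$ and $\EE|J_{12}|^3<\infty$.
\end{maintheorem}

\begin{proof}
A point mass behaves like the case $p=1$, so assume that
$\operatorname{Var}J_{12}>0$. The Bernoulli law was used twice in
\S\ref{sec:dilute}. The first use was the Berry--Esseen bound in
Proposition~\ref{prop:drift}, which holds as written with
$\kappa=\EE J_{12}/\sqrt{\operatorname{Var}J_{12}}$. So
Propositions~\ref{prop:drift} and~\ref{prop:growth} hold for any fixed
$\eta\in(0,1)$. The second was Lemma~\ref{lem:end}, which we now prove for a
suitable $\eta$.

For $R>0$ let $\xi_{ij}=\min\{J_{ij},2R-J_{ij}\}$, so that $\xi_{ij}\le R$ and
$|\xi_{ij}|\le|J_{ij}|$. By dominated convergence we can fix $R$ with
$a:=\EE\xi_{12}>0$. Put $\eta=a/(2R)\le\frac12$. By the Marcinkiewicz--Zygmund
inequality (see~\cite{Pet}), a sum of $n$ centered i.i.d.\ variables with finite
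third moment has third absolute moment $O(n^{3/2})$. Markov's inequality thus gives
$\PP(\sum_{j\ne i}\xi_{ij}\le aN/2)=O(N^{-3/2})$, so w.h.p.\ all $N$ of these sums
exceed $aN/2$. For either value of $\sigma_j$ we have
$J_{ij}\sigma_j\ge\xi_{ij}-R(1-\sigma_j)$. Hence, whenever $M(\sigma)\ge(1-\eta)N$,
\[
m_i(\sigma)\ge\sum_{j\ne i}\xi_{ij}-R\big(N-M(\sigma)\big)>\frac{aN}2-R\eta N=0\,.\qedhere
\]
\end{proof}

\end{document}
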